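\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lring}{\mathcal{L}_{\rm ring}}
\newcommand{\Lmac}{\mathcal{L}_{\rm Mac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ch}{\operatorname{char}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Defining valuation rings with the fewest quantifiers]{Uniformly defining Henselian valuation rings with the fewest quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C60, 12L12; Secondary 12J10, 11U09}
\keywords{Definability, Henselian valuations, Macintyre language, V-topologies}

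\begin{abstract}
We give an explicit formula $\exists y\forall z\,\theta(x,y,z)$ of the ring language which defines the valuation ring of every Henselian valued field with finite, pseudo-finite or Hilbertian residue field, in all characteristics. More precisely, it defines a $2$-Henselian valuation ring if and only if the residue field is not $2$-closed, not Euclidean, and has no nontrivial $2$-Henselian valuation. Outside characteristic $2$ it is equivalent to a formula of the Macintyre language with one existential quantifier. We show that these numbers of quantifiers are minimal, and that the class of residue fields cannot be enlarged by any existential formula with the Artin--Schreier predicate. We also obtain an explicit definition of the canonical $2$-Henselian valuation. The main tool is a criterion for a subgroup of a field to be open for a valuation.
\end{abstract}

\maketitle

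\section{Introduction}

Cluckers, Derakhshan, Leenknegt and Macintyre \cite{CDLM} showed that one existential formula with power predicates defines the valuation ring in all Henselian valued fields with finite or pseudo-finite residue field, under a proviso in residue characteristic $2$. We replace their formula by one with the least possible number of quantifiers, and we determine exactly the residue fields for which the new formula works.

The ring language is denoted by $\Lring$. The Macintyre language $\Lmac$ has in addition, for each $n$, a predicate $P_n$ for the nonzero $n$-th powers. We put $\wp(z)=z^2+z$, and as in \cite{CDLM} the predicate for the image of $\wp$ is called $P_2^{AS}$. Formulas have no parameters, and $\varphi(K)$ is the set defined by $\varphi$ in $K$. For subsets $X,Y$ of a field, $XY$ is the set of products $xy$ with $x\in X$, $y\in Y$.

A valued field $K$ has valuation $\ord$, valuation ring $\cO_K$, maximal ideal $\cM_K$, value group $\Gamma$ and residue field $k$. Residues are marked by a bar, and the trivial valuation is allowed. A valuation is \emph{$2$-Henselian} if it extends uniquely to every separable quadratic extension; in particular Henselian valuations are $2$-Henselian. A field $k$ is \emph{$2$-closed} if $\wp(k)=k$, and \emph{Euclidean} if $P_2(k)$ is the positive cone of an ordering. We call $k$ \emph{admissible} if it is neither $2$-closed nor Euclidean and has no nontrivial $2$-Henselian valuation. Finite, pseudo-finite and Hilbertian fields are admissible, and so are pseudo-algebraically closed (PAC) fields that are not $2$-closed (Section \ref{sec-app}). Our general references are \cite{EP} and \cite{FrJ}.

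Let $\Phi(x)$ be the formula
$$
\exists y\,\forall z\ \bigl(\,2z+1=0\ \vee\ (z^2+z-y)(xyz^2+xyz-1)\neq 0\,\bigr).
$$

\begin{thm}\label{main}
Let $K$ be a $2$-Henselian valued field, of any characteristic. Then $\Phi(K)\subset\cO_K$, and
$$
\cO_K=\Phi(K)
$$
holds if and only if $k$ is admissible.
\end{thm}

To read the formula, let $N(K)$ be the set of $y\in K$ for which $Z^2+Z-y$ has no simple root in $K$. This set is defined by $\neg P_2^{AS}(y)\vee 4y+1=0$, and does not contain $0$. For $x\ne0$, the formula $\Phi(x)$ says that $1/x\in N(K)N(K)$, while $\Phi(0)$ says that $N(K)\neq\emptyset$. So for admissible $k$ the ring $\cO_K$ is also defined by
\begin{equation}\label{AS}
x=0\ \vee\ \exists y\,\exists y'\ \bigl(xyy'=1\wedge y\in N(K)\wedge y'\in N(K)\bigr).
\end{equation}

There is a version for each power predicate, and it needs no roots of unity. For $n\geq2$ let $\varphi_n(x)$ be
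$$
\exists y\ \bigl(\neg P_n(1+n^2y)\wedge\neg P_n\bigl((xy)^{n-1}(xy+n^2)\bigr)\bigr).
$$
In fields of characteristic different from $2$, $\varphi_2$ is equivalent to $\Phi$.

\begin{thm}\label{main2}
Let $K$ be a valued field such that $\ch k\nmid n$ and $1+\cM_K\subset P_n(K)$, for instance a Henselian one with $\ch k\nmid n$. Suppose that $P_n(k)\ne k^\times$. Then
$$
\cO_K=\varphi_n(K)
$$
holds if and only if $P_n(k)$ is neither the positive cone of an ordering nor open for a nontrivial valuation of $k$.
\end{thm}

In particular, Theorems 1, 2 and 3 of \cite{CDLM} hold in the following sharper form.

\begin{cor}\label{cor}
Let $K$ be a Henselian valued field with finite or pseudo-finite residue field. Then $\cO_K$ is defined
\begin{itemize}
\item[(a)] by $\varphi_2\vee\varphi_3$, with one existential quantifier in $\Lring\cup\{P_2,P_3\}$, unless $\ch K=2$ and every element of $k$ is a cube;
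\item[(b)] by \eqref{AS}, with two existential quantifiers in $\Lring\cup\{P_2^{AS}\}$, and by $\Phi$, with two quantifiers in $\Lring$;
\item[(c)] by $\varphi_2$, if $\ch K\neq2$.
\end{itemize}
\end{cor}

The formulas of \cite{CDLM} write an element as $a+b+cd$ with four witnesses, and treat small residue fields by a second formula whose degree comes from compactness. Their range has since been extended. Prestel \cite{Pr} obtained an $\exists\forall$-definition that also covers Hilbertian residue fields. Fehm and Prestel \cite[Theorem 2.7]{FP} obtained an existential definition in $\Lring\cup\{P_p\}$, for $p$ prime, when $K$ contains a primitive $p$-th root of unity, $\ch k\neq p$, and $k$ is finite, Hilbertian, or PAC and not $p$-closed. Fehm and Jahnke \cite{FJ} obtained $\exists\forall$-definitions of canonical $p$-Henselian valuations whose residue field is not $p$-closed. These three results come from a preservation criterion, which supplies neither a formula nor a bound on the number of quantifiers. Thus the new content of Theorem \ref{main} is not that some $\exists\forall$-formula exists, but that one explicit formula with two quantifiers does the work throughout. For a fixed finite residue field $\F_q$, Anscombe and Boissonneau \cite{AB}, refining \cite{Fe}, give a ring formula with one existential quantifier; it necessarily depends on $q$.

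We turn to the negative results. The first shows that the numbers of quantifiers in Corollary \ref{cor} are minimal, and that $\exists\forall$ is the only prefix of length at most two that can occur in $\Lring$.

\begin{thm}\label{count}
No formula of either of the following kinds defines $\Z_p$ in $\Q_p$ for all large $p$:
\begin{itemize}
\item[(a)] a Boolean combination of existential $\Lring$-formulas, in particular a quantifier-free $\Lmac$-formula;
\item[(b)] an $\Lring$-formula $\forall y\exists z\,\theta(x,y,z)$ with $\theta$ quantifier-free and $y,z$ single variables.
\end{itemize}
Moreover,
\begin{itemize}
\item[(c)] no formula $\exists y\,\theta(x,y)$, with $\theta$ quantifier-free in $\Lring\cup\{P_2^{AS}\}$ and $y$ a single variable, defines $\cO_K$ for all Henselian $K$ with pseudo-finite residue field.
\end{itemize}
\end{thm}

The second shows that more existential quantifiers do not enlarge the range of \eqref{AS}.

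\begin{thm}\label{max}
Let $\psi(x)$ be an existential formula of $\Lring\cup\{P_2^{AS}\}$ such that $\psi(L)\subset\cO_L$ for every Henselian $L$ with Hilbertian residue field. If $K$ is $2$-Henselian and $\psi(K)=\cO_K$, then $k$ is admissible.
\end{thm}

This is a statement about one language. We do not determine how many quantifiers a ring formula needs when $k$ is not admissible. The third result shows that the exception in Corollary \ref{cor}(a) cannot be dropped, whichever power predicates are used.

\begin{thm}\label{two}
No existential $\Lmac$-formula defines $\cO_K$ for all Henselian $K$ of characteristic $2$ with finite residue field.
\end{thm}

The positive results rest on a theorem about arbitrary fields. For a subgroup $G$ of $(k,+)$ put $N_G=k\setminus G$, and for a subgroup $G$ of $k^\times$ put $N_G=\{y\in k:1-y\notin G\}$. In both cases $N_G\subset k^\times$.

\begin{thm}\label{groups}
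Let $k$ be a field and $G$ a proper subgroup of $(k,+)$ or of $k^\times$. Then $N_GN_G\neq k^\times$ if and only if $G$ is open for a nontrivial valuation of $k$ or is the positive cone of an ordering.
\end{thm}

The construction of valuations and V-topologies from subgroups goes back to the theory of rigid elements \cite{AEJ} and to Koenigsmann \cite{Ko}; see also \cite{Du,DHK}. The point of Theorem \ref{groups} is that a single element missing from $N_GN_G$ already forces the topology. For additive groups the condition $1\notin N_GN_G$ corresponds to the equation $f(y)f(1/y)=0$ for additive maps, of which Kutas \cite{Ku} constructs solutions from valuations. The inclusion $\Phi(K)\subset\cO_K$ is the classical argument that Henselian fields are not Hilbertian \cite[Lemma 15.5.4]{FrJ}, and the set $N(K)$ is a variant of the set $T^+(K)$ of \cite{CDLM}.

Finally, $\Phi$ carries information with no hypothesis on the field. The canonical $2$-Henselian valuation of a field $K$ is the coarsest $2$-Henselian valuation with $2$-closed residue field if there is one, and the finest $2$-Henselian valuation otherwise \cite{Ko}. If its residue field is Euclidean, we replace it by the coarsest $2$-Henselian valuation with Euclidean residue field. Let $\cO_K^{\rm can}$ be the resulting ring. Jahnke and Koenigsmann \cite{JK} deduced its uniform definability from Beth's theorem. We make their result explicit (for the prime $2$ only).

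\begin{thm}\label{can}
Let $K$ be any field and $J=\Phi(K)\cap(-\Phi(K))$. Then
$$
\cO_K^{\rm can}=\{x\in K: xJ\subset J\}.
$$
\end{thm}

The elementary facts on $2$-Henselian valuations used below are collected in Lemma \ref{quad} of the appendix.

\section{Negative results}

The proofs move an element out of the valuation ring along a suitable embedding, as in \cite{CDLM,Pr,FP}.

\subsection{Proof of Theorem \ref{count}}
Some ultraproduct of the fields $\F_p$ contains $\Q^{alg}$, and all pseudo-finite fields containing $\Q^{alg}$ are elementarily equivalent \cite[Proposition 7, Theorem 4]{Ax}. By the Ax--Kochen--Ershov theorem, a formula defining $\Z_p$ for all large $p$ therefore defines the valuation ring of $k((t^\Gamma))$ whenever $k\supset\Q^{alg}$ is pseudo-finite and $\Gamma\equiv\Z$. Fix such a $k$, let $\Gamma=\Q\times\Z$ with the lexicographic order, and put $K=k((t^\Gamma))$. The subfield $\Omega=\Q^{alg}((t^{\Q\times0}))$ is algebraically closed and nontrivially valued.

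(a) Since $\Omega$ is existentially closed in $K$, an existential formula defines in $K$ a set whose trace on $\Omega$ is finite or cofinite. The same follows for Boolean combinations. But $\cO_K\cap\Omega$ is neither finite nor cofinite.

(b) Take $a\in\Omega\setminus\cO_K$, and $b\in K$ such that $\theta(a,b,z)$ has no solution in $K$. Let $E$ be the relative algebraic closure of $\Omega(b)$ in $K$. It is Henselian of residue characteristic $0$, and its absolute Galois group is procyclic. Indeed, if the value group of $E$ is $\Q\times0$, this Galois group is that of the residue field of $E$, which is relatively algebraically closed in $k$. Otherwise the value group is isomorphic to $\Q\times\Z$, the residue field is $\Q^{alg}$ by Abhyankar's inequality, and the Galois group is $\widehat\Z$.

A field of characteristic $0$ with procyclic absolute Galois group has a regular pseudo-finite extension \cite[Theorem 23.1.1]{FrJ}. Let $k'$ be such an extension of $E$. As $a\in k'[[s]]$, the formula $\theta(a,b,z)$ has a solution in $k'((s))$. Its solution set is either cofinite or consists of elements algebraic over $E$. Since $E$ is infinite and relatively algebraically closed in $k'((s))$, there is a solution in $E\subset K$, a contradiction.

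(c) Now let $k\supset\F_2^{alg}$ be pseudo-finite, $K=k((t^\Q))$ and $\Omega=\F_2^{alg}((t^\Q))$. The field $\Omega$ is algebraically closed, so it has an automorphism $\sigma$ with $\sigma(t)=1/t$. Choose $b\in K$ with $\theta(t,b)$. If $b\in\Omega$, then $\theta(1/t,\sigma(b))$ holds in $K$, which is impossible. So $b$ is transcendental over $\Omega$.

Let $V\subset\Omega[Y]$ be the finite additive group generated by the arguments of $P_2^{AS}$ in $\theta(t,Y)$, and let $W=\{f\in V:f(b)\in\wp(K)\}$. Adjoin to $F_0=\Omega((1/Y))$ the roots of $\wp(Z)=f$ for all $f\in W$, and call the result $F$. Artin--Schreier theory gives $F_0\cap\wp(F)=W+\wp(F_0)$, and taking polynomial parts gives $\Omega[Y]\cap\wp(F_0)=\wp(\Omega[Y])$. Hence $V\cap\wp(F)=W$, and $\theta(t,Y)$ holds in $F$.

Now $F\cong\Omega((s))$ over $\Omega$. Applying $\sigma$ to the coefficients, we see that $\exists y\,\theta(1/t,y)$ holds in $\Omega((s))$. Modulo $\wp(\Omega((s)))$, every element of $\Omega((s))$ is zero or has odd negative order in $s$. So $\Omega((s))$ is a substructure of $K((s))$ for $P_2^{AS}$, and the formula holds in $K((s))$ too. But the composite valuation on $K((s))$ is Henselian with residue field $k$, and gives $1/t$ negative value. \qed

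\subsection{Proof of Theorem \ref{max}}
Suppose that $k$ is not admissible. After replacing $K$ by a nonprincipal ultrapower over $\mathbb N$, the field $k$ has a nontrivial $2$-Henselian valuation. If $k$ is $2$-closed, any nontrivial valuation will do. If $k$ is Euclidean, take the convex hull of $\Z$. In the remaining case take the ultrapower of a given valuation. By composition we get a $2$-Henselian valuation $w$ of $K$ and an element $a\in\cO_K$ with $w(a)<0$.

Let $L$ be the Henselization of $K(X)$ for the Gauss extension of $w$. Its residue field is a rational function field, hence Hilbertian. If $K'/K$ is separable quadratic, then $w$ extends uniquely to $K'$, so the Gauss valuation extends uniquely to $K'(X)$. A nontrivial Galois extension with this property does not lie in the Henselization. Thus $K\cap\wp(L)=\wp(K)$, and $\psi(a)$ passes from $K$ to $L$. As $a\notin\cO_L$, this is a contradiction. \qed

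\subsection{Proof of Theorem \ref{two}}
Suppose that $\psi$ is such a formula, and let $K=\F_2((t^\Q))$. This field is perfect and Henselian, its value group is divisible and $k^\times$ is trivial. So $P_n(K)=K^\times$ for all $n$, and $K$ is an $\Lmac$-substructure of $K^{alg}$. Therefore $\psi(t)$ holds in $K^{alg}$, and by model completeness in $\F_2(t)^{alg}$. Let $F$ be a finite extension of $\F_2(t)$ containing the witnesses, together with an $n$-th root of $c$ for each atomic subformula $P_n(c)$ evaluated at them. Then $\psi(t)$ holds in every extension of $F$. This includes the completion of $F$ at a pole of $t$, a contradiction. \qed

\section{Proof of Theorem \ref{groups}}

If $G$ is open for a nontrivial valuation, the values of the elements of $N_G$ are bounded above, so $N_GN_G\ne k^\times$. If $G$ is a positive cone, all elements of $N_GN_G$ are at least $1$. It remains to prove the converse.

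\subsection{Additive subgroups}
Let $G$ be a proper additive subgroup, $N=N_G$ and $M=k\setminus NN$. An element $p$ lies in $M$ if and only if $p/y\in G$ for all $y\in N$. Hence $M$ is an additive group.

\begin{lem}\label{add}
There are no $p,p'\in M$ and $y,y',z,z'\in N$ with $pp'=yy'zz'$.
\end{lem}
\begin{proof}
Suppose there are. Since $N+G=N$, the elements
$$
y_1=y+\frac pz,\qquad y_1'=y'+\frac{p'}{z'},\qquad z_1=z'+\frac p{y_1}-\frac{p'}{y_1'}
$$
lie in $N$, and in particular are nonzero. Using $y'z'=pp'/(yz)$ we find
$$
\frac p{y_1}=\frac{pz}{yz+p},\qquad \frac{p'}{y_1'}=\frac{yzz'}{yz+p},\qquad z_1=\frac{p(z+z')}{yz+p}.
$$
So $z+z'\neq0$ and $(yz+p)/(z+z')=p/z_1\in G$. The hypothesis is unchanged if we exchange $z$ and $z'$ and change the signs of $p$ and $p'$. Hence also $(yz'-p)/(z+z')\in G$. The sum of these two elements is $y\notin G$, a contradiction.
\end{proof}

The ring $R=\{x\in k:xM\subset M\}$ is a valuation ring of $k$. For if $xp\notin M$ and $p'/x\notin M$ with $p,p'\in M$, then $pp'$ is a product of four elements of $N$. Assume that $M$ contains some $p\neq0$. Then $R\neq k$, because $M\neq k$. For any $y\in N$ we have $(p/y)R\subset G$, so $G$ is open.

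\subsection{Multiplicative subgroups}
For subgroups $A,B$ of $k^\times$ put
$$
A*B=\{h\in k:1-h\notin N_AN_B\},\qquad \iota_h(\xi)=\frac{\xi-h}{\xi-1}.
$$
Since $(1-\xi)(1-\iota_h(\xi))=1-h$, we have
\begin{equation}\label{star}
h\in A*B\iff \iota_h(k\setminus A)\subset B\iff\iota_h(k\setminus B)\subset A.
\end{equation}
For $h\neq1$, the map $\iota_h$ is the involution of the projective line which exchanges $0$ with $h$, and $1$ with $\infty$.

\begin{lem}\label{group}
$A*B$ is a subgroup of $A\cap B$, and $N_{A*B}=N_AN_B$.
\end{lem}
\begin{proof}
Clearly $1\in A*B$, and evaluating \eqref{star} at $0$ gives $A*B\subset A\cap B$. Now use \eqref{star} and the identities $\iota_{hh'}(\xi)=\iota_h(\xi)\,\iota_{h'}(\xi/h)$ and $\iota_{1/h}(\xi)=\iota_h(h\xi)^{-1}$. The last assertion restates the definition.
\end{proof}

So $*$ is a commutative and associative operation on subgroups. Put
$$
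F_h(\xi)=\frac{(\xi-h)(\xi-h^{-1})}{(\xi-1)^2}.
$$

\begin{lem}\label{square}
If $h\in A*B$ and $\xi\in k\setminus A$, then $F_h(\xi)\in B*B$.
\end{lem}
\begin{proof}
We may assume $h\neq1$ and $\xi\neq0$. The elements $\beta=\iota_h(\xi)$ and $\beta'=\iota_h(1/\xi)$ lie in $B$. Consider the M\"obius transformation
$$
g(\eta)=\beta'^{-1}\,\iota_h\bigl(\xi^{-1}\iota_h(\beta\eta)\bigr).
$$
If $\eta\in k\setminus B$, then $\iota_h(\beta\eta)\in A$, so $\xi^{-1}\iota_h(\beta\eta)\in k\setminus A$ and $g(\eta)\in B$. Moreover $g(1)=\infty$ and $g(\infty)=1$. Hence $g=\iota_e$ with
$$
e=g(0)=\frac{\iota_h(h/\xi)}{\iota_h(1/\xi)}=\frac{h(1-\xi)^2}{(h-\xi)(1-h\xi)}=F_h(\xi)^{-1}.
$$
By \eqref{star}, $e\in B*B$.
\end{proof}

\begin{prop}\label{power}
Let $k$ be infinite and $T$ a proper subgroup of $k^\times$. If $T*T\neq\{1\}$, then the $n$-fold product $T_n=T*\dots*T$ is nontrivial for every $n$.
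\end{prop}
\begin{proof}
Put $H=T*T$. Fix $h\in H\setminus\{1\}$ and $\xi\in k^\times\setminus T$, and let $b=F_h(h\xi)/F_h(\xi)$. By Lemma \ref{square}, $b\in H$.

\begin{claim}
$b^2\in T*H$.
\end{claim}
\begin{proof}[Proof of the claim]
The map $g=\xi\iota_h$ sends $k\setminus T$ into itself. The elements
$$
a=\iota_h(h/\xi),\qquad a'=\iota_h(1/(h\xi)),\qquad c=\iota_h(1/\xi)
$$
lie in $T$, and $g$ sends $a,a',c,\infty$ to $h,1/h,1,\xi$. Comparing zeros, poles and the value at $\infty$, we get
$$
R(u):=\frac{F_h(g(u))}{F_h(\xi)}=\frac{(u-a)(u-a')}{(u-c)^2}.
$$
By Lemma \ref{square}, $R(u)\in H$ for all $u\in k\setminus T$. Also $aa'/c^2=R(0)=b$, and therefore
$$
R(aa'/u)=b\,\frac{(u-a)(u-a')}{(u-bc)^2}.
$$
Let $\eta\in k^\times\setminus T$ and $u=c\eta$. Then
$$
\frac{(\eta-b)^2}{(\eta-1)^2}=\frac{b\,R(u)}{R(aa'/u)}\in H .
$$
Another application of Lemma \ref{square} gives
$$
\frac{(\eta-b^2)(\eta-1)}{(\eta-b)^2}=F_b(\eta/b)\in H .
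$$
The product of these two elements is $\iota_{b^2}(\eta)$. As $\iota_{b^2}(0)=b^2$ lies in $H$ as well, the claim follows from \eqref{star}.
\end{proof}

As a function of $\xi$, the element $b$ is a nonzero rational function vanishing at $1$. The set $k^\times\setminus T$ is infinite, so we can choose $\xi$ with $b^2\neq1$. Lemma \ref{square}, with $A=T$ and $B=H$, now gives $F_{b^2}(\xi)\in H*H$. This element is not $1$, since $\xi\ne0$ and $b^2\neq1$. Thus the proper subgroup $H$ again satisfies $H*H\neq\{1\}$. By induction $T_{2^m}\neq\{1\}$ for all $m$, and the groups $T_n$ decrease.
\end{proof}

\begin{lem}\label{cone}
If $T$ is a proper subgroup of $k^\times$ and not a positive cone, then there is $\eta\in k^\times\setminus T$ with $1-\eta\notin T$.
\end{lem}
\begin{proof}
Otherwise $-\eta=(1-\eta)/(1-\eta^{-1})\in T$ for each $\eta\in k^\times\setminus T$. Hence $k^\times$ is the disjoint union of $T$ and $-T$. The assumption then says that $1+T\subset T$, so $T$ is a positive cone.
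\end{proof}

We can now finish the proof of Theorem \ref{groups}. Let $T$ be a proper subgroup of $k^\times$, not a positive cone, with $N_TN_T\neq k^\times$, that is, with $T*T\neq\{1\}$. The field $k$ is infinite. For in $\F_q$ we have $|N_T|=q-|T|>(q-1)/2$, so $N_T$ meets $xN_T^{-1}$ for every $x\neq0$.

Let $S=\{0\}\cup N_T^{-1}$ and let $S_n$ be the set of products of $n$ elements of $S$. Since $1\in S$, these sets increase. By Lemma \ref{group},
$$
S_n=\{0\}\cup\{s\in k^\times:(s-1)/s\notin T_n\}.
$$
Hence $1-S_n=S_n$, and $S_n\neq k$ by Proposition \ref{power}. Put $D=S_2$. Lemma \ref{cone} provides a nonzero $\xi=1/\eta\in S\setminus T$.

If $u\ne0$ and $-u\notin T$, then $u\in S$ or $1/u\in S$, because $-u=(1-u)/(1-u^{-1})$ for $u\neq1$. For any $x\neq0$ this applies to $u=x$ or to $u=x/\xi$. We obtain
\begin{equation}\label{dich}
x\in D\quad\text{or}\quad \xi/x\in D\qquad\text{for all }x\in k^\times.
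\end{equation}
Call $X\subset k$ \emph{bounded} if $cX\subset D$ for some $c\ne0$.

\begin{claim}
Each $S_n$ is bounded. The product and the union of two bounded sets are bounded. The set $D-D$ is bounded.
\end{claim}
\begin{proof}[Proof of the claim]
Take $w\notin S_{n+2}$. If $0\neq x\in S_n$, then $w/x\notin D$, so $\xi x/w\in D$ by \eqref{dich}. Thus $S_n$ is bounded, and the assertion on products follows from $DD=S_4$. For $a,b\neq0$, one of $\xi a/b$ and $\xi b/a$ lies in $S_3$ by \eqref{dich}. If it is the first, then $\xi(aD\cup bD)\subset bS_5$. This settles unions.

Choose $t\neq0$ with $1-t\in T_4=T_2*T_2$. Then $1-tD\subset T_2$. Put $a=t/(1-t\xi)$. For $d\in D\setminus\{\xi\}$ we have
$$
1-a(d-\xi)=\frac{1-td}{1-t\xi}\in T_2 .
$$
So $1/(a(d-\xi))\notin D$, and $\xi a(d-\xi)\in D$ by \eqref{dich}. Hence $D-\xi$ is bounded. Let $x,y\in D$ be nonzero. If $y/x\in D$, then $x-y=x(1-y/x)\in S_4$. Otherwise $\xi x/y\in D$, and
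$$
x-y=\xi^{-1}y\,(\xi x/y-\xi)\in\xi^{-1}D(D-\xi).
$$
Thus $D-D$ is contained in the union of $S_4$, $-D$ and $\xi^{-1}D(D-\xi)$.
\end{proof}

We check that the sets $aD$, $a\in k^\times$, form a basis of neighbourhoods of $0$ for a V-topology. They are different from $\{0\}$, and their intersection is $\{0\}$ because $D\neq k$. The family is stable under scaling, and it is directed because $a^{-1}D\cup b^{-1}D$ is bounded. Given $U=aD$, the claim provides $V$ with $V-V\subset U$. If $c\neq0$, $cS_8\subset D$ and $0\neq b\in D\cap caD$, then $(bD)(bD)\subset caS_8\subset U$. Finally, choose $e\ne0$ with $\xi^2a^2/e\notin S_6$. If $x,y\notin U$, then $\xi^2a^2/(xy)\in S_4$ by \eqref{dich}, so $xy\notin eD$. These are the axioms of a V-topology, and $T$ is open since it contains $1-tD$.

By the theorem of Kowalsky--D\"urbaum and Fleischer \cite[Appendix B]{EP}, every V-topology is induced by a nontrivial valuation or by an archimedean absolute value. In the second case $k$ is dense in $\mathbb R$ or $\mathbb C$. The closure of $T$ in $\mathbb R^\times$ or $\mathbb C^\times$ then contains the identity component, and $T$ is closed in $k^\times$. So $T$ would be $k^\times$ or a positive cone, which we have excluded. \qed

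\begin{cor}\label{crit}
A field $k$ is admissible if and only if $N(k)N(k)=k^\times$.
\end{cor}
\begin{proof}
If $k$ is $2$-closed, it is infinite and $N(k)$ has at most one element, so both conditions fail. Otherwise apply Theorem \ref{groups} to $G=\wp(k)$ in characteristic $2$, where $N(k)=N_G$, and to $G=P_2(k)$ in other characteristics, where $N(k)=-\frac14N_G$. By Lemma \ref{quad}(d), $G$ is open for a nontrivial valuation if and only if $k$ has a nontrivial $2$-Henselian valuation.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

\subsection{Proof of Theorem \ref{main2}}
Let $T=P_n(K)$ and $\bar T=P_n(k)$. Then $\varphi_n(0)$ holds, and for $x\neq0$ the formula $\varphi_n(x)$ says that $n^4/x\in N_TN_T$. As $n$ is a unit, $\varphi_n$ defines $\cO_K$ if and only if
\begin{equation}\label{goal}
N_TN_T=K\setminus\cM_K .
\end{equation}
The inclusion from left to right holds since $N_T\cap\cM_K=\emptyset$. A unit lies in $T$ if and only if its residue lies in $\bar T$. So a unit $y$ with $\bar y\neq1$ lies in $N_T$ if and only if $\bar y\in N_{\bar T}$. Note also that $1\in N_T$ and $1\in N_{\bar T}$.

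If \eqref{goal} holds, every unit is a product of two units from $N_T$. Then $N_{\bar T}N_{\bar T}=k^\times$, and Theorem \ref{groups} shows that $\bar T$ is neither open nor a positive cone.

Conversely, assume that $\bar T$ is neither open nor a positive cone. We must show that the group $H=T*T$ is contained in $1+\cM_K$. By Lemma \ref{cone} there is a unit $\eta$ with $\bar\eta\notin\bar T$ and $1-\bar\eta\notin\bar T$. For $h\in\cM_K$ the element $\iota_h(1/\eta)$ has residue $(1-\bar\eta)^{-1}$, so it is not in $T$, and $h\notin H$ by \eqref{star}. Since $H$ is a group, it consists of units.

Let $h$ be a unit with $\bar h\neq1$. By Theorem \ref{groups}, $1-\bar h=uu'$ with $u,u'\in N_{\bar T}$. As $uu'\neq1$, we may assume $u'\neq1$. Lift $u$ to an element $y\in N_T$, taking $y=1$ if $u=1$. Then $(1-h)/y$ has residue $u'$ and so lies in $N_T$. Thus $h\notin H$. \qed

\subsection{Proof of Theorem \ref{main}}
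The following observation will be used in residue characteristic $2$.

\begin{lem}\label{move}
Let $K$ be a field, $x\in K^\times$, $y\in N(K)$ and $\epsilon=4y+y^2/x$. If $\epsilon\neq-1$ and $y/(1+\epsilon)\in N(K)$, then $x\in N(K)N(K)$.
\end{lem}
\begin{proof}
This is clear if $c=x/y$ lies in $N(K)$. If not, Lemma \ref{quad}(a) shows that $y+c+4cy=(x/y)(1+\epsilon)$ lies in $N(K)$. Multiply it by $y/(1+\epsilon)$.
\end{proof}

Let $K$ be $2$-Henselian. By Lemma \ref{quad}(b), $N(K)$ does not meet $\cM_K$, so $\Phi(K)\subset\cO_K$. If equality holds, every unit is a product of two units from $N(K)$. Then $N(k)N(k)=k^\times$ by Lemma \ref{quad}(c), and $k$ is admissible by Corollary \ref{crit}.

Conversely, let $k$ be admissible. If $\ch k\neq2$, then $1+\cM_K\subset P_2(K)$, and Theorem \ref{main2} applies with $n=2$ by Lemma \ref{quad}(d). Suppose that $\ch k=2$. An element of $\cO_K$ lies in $N(K)$ if and only if its residue lies in $N(k)$. So by Corollary \ref{crit} all units belong to $N(K)N(K)$. In particular $N(K)$ contains a unit $y$, and $\Phi(0)$ holds. If $\ord x<0$, then $\epsilon=4y+y^2/x\in\cM_K$, so $y/(1+\epsilon)$ has the same residue as $y$. Lemma \ref{move} gives $x\in N(K)N(K)$. Hence $\Phi(K)=\cO_K$. \qed

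\subsection{Proof of Corollary \ref{cor}}
Parts (b) and (c) follow from Theorem \ref{main} and Proposition \ref{examples}. For (a), note that $((1+nZ)^n-1)/n^2\in Z+Z^2\Z[Z]$. By Hensel's Lemma, $1+n^2\cM_K\subset P_n(K)$, so $\varphi_n(K)\subset\cO_K$ for all $n$ and all Henselian $K$. If $\ch K\neq2$, we conclude by (c). If $\ch K=2$ and $k$ has a non-cube, then $\varphi_3(K)=\cO_K$ by Theorem \ref{main2} and Proposition \ref{examples}. \qed

\section{Proof of Theorem \ref{can}}

Give $K$ the valuation with ring $\cO_K=\cO_K^{\rm can}$. If $k$ is neither $2$-closed nor Euclidean, this is the finest $2$-Henselian valuation, so $k$ is admissible and $J=\cO_K$ by Theorem \ref{main}. Otherwise $k$ is $2$-closed (respectively Euclidean), and no proper coarsening has a $2$-closed (respectively Euclidean) residue field. We compute $\Phi(K)$ in these cases. The facts about coarsenings that we need are close to those in \cite[Section 4]{JK}, and we include the proofs.

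\subsection{Residue characteristic different from $2$}
No nontrivial convex subgroup of $\Gamma$ is $2$-divisible. For otherwise, in the residue field $F$ of the corresponding coarsening, every nonzero element would be a square times a unit, and a unit is a square if and only if its residue is. So $F$ would be $2$-closed or Euclidean along with $k$.

Let $T=P_2(K)$ and $H=T*T$. We show that $H=T\cap\cO_K^\times$. Suppose $h\in H\cap\cM_K$. There are $m\geq1$ and $\xi\in K$ with $0<\ord\xi<m\ord h$ and $\ord\xi\notin2\Gamma$. Then $\iota_{h^m}(\xi)$ has value $\ord\xi$ and is not a square, contrary to \eqref{star}. Hence $H\subset T\cap\cO_K^\times$.

Conversely, let $h\in T$ be a unit and $\xi\in K\setminus T$. The residue of $\iota_h(\xi)$ is $1$ if $\ord\xi<0$, and $\bar h$ if $\ord\xi>0$. If $\xi$ is a unit, then $k$ is Euclidean and $\bar\xi<0$, so the residue is positive. In each case $\iota_h(\xi)\in T$, and so $h\in H$.

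For $x\neq0$, the formula $\Phi(x)$ says that $1-16/x\notin H$. Therefore $\Phi(K)$ is the preimage in $\cO_K$ of $\{0,16\}$ if $k$ is $2$-closed, and of the interval $[0,16]$ if $k$ is Euclidean. In both cases $J=\cM_K$, and $\{x:x\cM_K\subset\cM_K\}=\cO_K$.

\subsection{Residue characteristic $2$}
Here $k$ is $2$-closed, so $N(K)\cap\cO_K=\emptyset$. If the valuation is trivial, $J$ is empty and the theorem holds. Assume that it is nontrivial.

\begin{claim}
For every $\gamma>0$ in $\Gamma$ there is $y\in N(K)$ with $\ord y\geq-\gamma$.
\end{claim}
\begin{proof}[Proof of the claim]
Suppose not. Let $\Delta$ be the convex subgroup generated by $\gamma$, and $F$ the residue field of the corresponding proper coarsening. It is valued with group $\Delta$, and $\wp(F)$ contains all elements of value at least $-\gamma$. We show that $F$ is $2$-closed, which is a contradiction.

If $y=\wp(a)$ has negative value, then $y=a^2(1+1/a)$ and $\ord y=2\ord a$. It follows that $\Delta=2\Delta$. So every $y\in F^\times$ is a square times an element of value $-\gamma$, and can be written as
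$$
y=a^2(1+\epsilon)\quad\text{with }\ord\epsilon=\gamma/2 .
$$
Suppose that $\ord y<-\gamma$ and $\ord(4y)>0$. Then $1+2a$ is a unit, and $y'=(y-\wp(a))/(1+2a)^2$ satisfies $\ord y'\geq\ord y+\gamma/2$. By the substitution in Lemma \ref{quad}(a), $y\in\wp(F)$ if and only if $y'\in\wp(F)$. Iterating, we find that $\wp(F)$ contains every $y$ with $\ord(4y)>0$. If $\ch F=2$, we are done. Otherwise this says that $1+\epsilon$ is a square whenever $\ord\epsilon>0$, so every element of $F$ is a square.
\end{proof}

We deduce that $\Phi(K)=\cM_K\cM_K$. The inclusion from left to right is clear, and $\Phi(0)$ holds. Let $1/x\in\cM_K\cM_K$; we must show that $x\in N(K)N(K)$. If $\Gamma$ has a least positive element $1$, all elements of value $-1$ lie in $N(K)$, which settles the case $\ord x=-2$. In all other cases the claim gives $y\in N(K)$ with $2y\in\cO_K$ and $y^3/x\in\cO_K$. For $\epsilon=4y+y^2/x$ we then have $y\epsilon\in\cO_K$, and $\epsilon$ and $4y$ lie in $\cM_K$. Hence
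$$
y/(1+\epsilon)=y+c+4cy\quad\text{for some }c\in\cO_K .
$$
This element lies in $N(K)$ by Lemma \ref{quad}(a), and Lemma \ref{move} applies.

Thus $J=\cM_K\cM_K$, which is either $\cM_K$ or a nonzero principal ideal. In both cases $\{x:xJ\subset J\}=\cO_K$. \qed

\section{Appendix: Quadratic equations and admissible fields}\label{sec-app}

The facts in this section are essentially known; compare \cite{Ko} and \cite[Section 2]{FP}.

\begin{lem}\label{quad}
Let $K$ be a field, valued in {\rm(b)} and {\rm(c)}.
\begin{itemize}
\item[(a)] If $1+2a\neq0$, then $y\in N(K)$ if and only if $\wp(a)+(1+2a)^2y\in N(K)$. In particular, if $y\in N(K)$ and $c\notin N(K)$, then $y+c+4cy\in N(K)$.
\item[(b)] $K$ is $2$-Henselian if and only if $N(K)\cap\cM_K=\emptyset$.
\item[(c)] Let $K$ be $2$-Henselian and $y\in\cO_K$. If $y\in N(K)$, then $\bar y\in N(k)$. The converse holds if $\ch k=2$.
\item[(d)] $K$ has a nontrivial $2$-Henselian valuation if and only if $K\setminus N(K)$ is a neighbourhood of $0$ for some nontrivial valuation.
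\end{itemize}
\end{lem}
\begin{proof}
(a) The substitution $Z=a+(1+2a)W$ transforms $\wp(Z)$ into $\wp(a)+(1+2a)^2\wp(W)$. For the second statement write $c=\wp(a)$ with $1+2a\neq0$.

(b) If $y\in N(K)\cap\cM_K$, then $Z^2+Z-y$ is irreducible and separable. Under any extension of the valuation its two conjugate roots have residues $0$ and $-1$, so the extension is not unique. Conversely, suppose that the valuation has two extensions $w$ and $w\circ\sigma$ to a separable quadratic extension. Choose $\alpha$ with $w(\alpha)>0=w(\sigma\alpha)$, and put $\beta=-\alpha/(\alpha+\sigma\alpha)$. Then $\beta\notin K$, and $\wp(\beta)=-\beta\cdot\sigma\beta$ lies in $N(K)\cap\cM_K$.

(c) If $\bar a$ is a simple root of $Z^2+Z-\bar y$, then $y=\wp(a)+(1+2a)^2m$ with $m\in\cM_K$, so $y\notin N(K)$ by (a) and (b). If $\ch k=2$, a root in $K$ is integral and reduces to a simple root in $k$.

(d) One direction is (b). For the other, suppose that $N(K)$ has no element of value greater than some $\gamma>0$. If $\ord y>0$, then (a) with $a=y$ shows that $y\in N(K)$ if and only if $-y^2/(1+2y)^2\in N(K)$. Hence $y\notin N(K)$ whenever $2^m\ord y>\gamma$ for some $m$. By (b), the coarsening by the largest convex subgroup not containing $\gamma$ is $2$-Henselian, and it is nontrivial.
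\end{proof}

It follows from (b) and (c) that a composite of two valuations is $2$-Henselian if and only if both of them are.

\begin{prop}\label{examples}
Let $k$ be finite, PAC or Hilbertian. Let $G$ be $P_n(k)$ with $\ch k\nmid n$, or $\wp(k)$ with $\ch k=2$, and suppose that $G$ is a proper subgroup. Then $G$ is neither open for a nontrivial valuation nor a positive cone. In particular, $k$ is admissible unless it is $2$-closed.
\end{prop}
\begin{proof}
Finite fields have no orderings and no nontrivial valuations. In the other cases it suffices to show that each $x\in k^\times$ lies in $N_GN_G$. If $k$ is Hilbertian, choose $y\ne0$ such that $Z^n-(1-y)$ and $Z^n-(1-x/y)$, respectively $\wp(Z)-y$ and $\wp(Z)-x/y$, are both irreducible. If $k$ is PAC, take a nonzero $c\notin G$ and a rational point on the curve
$$
(1-cz^n)(1-cw^n)=x,\quad\text{respectively}\quad (c+\wp(z))(c+\wp(w))=x .
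$$
This curve is absolutely irreducible. Indeed, let $y$ be the first factor. The curve is the fibre product of two cyclic covers of the $y$-line, of which the first is totally ramified at $\infty$ and the second is unramified there and totally ramified at $0$.
\end{proof}

Finite, pseudo-finite and Hilbertian fields are never $2$-closed, so they are all admissible. The field of totally real algebraic numbers is an admissible field that is neither PAC nor Hilbertian. In it neither $\sqrt2$ nor $-\sqrt2$ is a square, and the maximal ideal of any nontrivial valuation contains $-p$ for some prime $p$, while $1-4p$ is not a square.

\end{document}
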